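\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}

\title{Approximately Stable Committees by Counting Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an approval-based election, $n$ voters each approve some of the candidates, and $K$ candidates must be elected. A committee is $\lambda$-approximately stable if every nonempty set $T$ of candidates is preferred to it by fewer than $\lambda|T|n/K$ voters. Gao, Sun and Vondr\'ak showed that a $3.651$-approximately stable committee exists and can be found in randomized polynomial time. We prove this by counting, with factor $2$ and a deterministic algorithm. The algorithm is an integer variant of Phragm\'en's sequential rule; for the original rule, the factor $2$ is due to Lin. Our analysis consists of one numbering of coins and one double count, and it uses no outside result.
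\end{abstract}

\section{Introduction}

A recurring question in social choice is how to make one decision for many people without passing over any sizable group. When the decision is the election of a committee, a natural standard is that a group forming a given share of the electorate should not be able to do better with the same share of the seats. This note gives an elementary proof that the standard can be met efficiently up to a small constant factor.

\subsection{ABC elections}

\begin{definition}[ABC election]
An \emph{approval-based committee (ABC) election} consists of a set $\cV$ of $n\ge1$ voters, a set $\cC$ of $m$ candidates, and an approval set $A_v\subseteq\cC$ for each voter $v$. The \emph{supporters} of a candidate $c$ are the voters $v$ with $c\in A_v$. For $S,T\subseteq\cC$, voter $v$ \emph{prefers} $T$ to $S$, written $T\succ_v S$, if $|A_v\cap T|>|A_v\cap S|$.
\end{definition}

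\begin{definition}[Approximate stability]
A committee $S\subseteq\cC$ of size $K\ge1$ is \emph{$\lambda$-approximately stable} if every nonempty $T\subseteq\cC$ satisfies
\[
 |\{v\in\cV: T\succ_v S\}|<\frac{\lambda|T|n}{K}.
\]
\end{definition}

The empty set is excluded because no voter prefers it to anything. The case $\lambda=1$ is \emph{core stability}, introduced for these elections by Aziz et al.~\cite{aziz}. The condition becomes weaker as $\lambda$ grows.

\subsection{Contributions and Techniques}

The main theorem of Gao, Sun and Vondr\'ak~\cite{gsv} states that, for every ABC election and every committee size, a $3.651$-approximately stable committee exists and can be computed in randomized polynomial time. We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
For every ABC election and every integer $1\le K\le m$, there is a $2$-approximately stable committee of size $K$. It can be computed deterministically with $O(K^2nm)$ arithmetic operations on integers of magnitude $O(nK^2)$.
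\end{theorem}

The proof in~\cite{gsv} computes a Lindahl equilibrium, rounds it with a strongly Rayleigh distribution, and controls the error by sharp tail bounds. It then applies a greedy repair and recurses, with numerically optimized parameters and a separate base case. None of these steps is needed here.

Our algorithm gives every voter one coin per round. A candidate is elected as soon as its supporters can afford it, and they pay with everything they hold. Consequently, no set $T$ can ever attract much money, counting both the coins paid for its elected members and the coins held by the supporters of its other members. A voter who prefers $T$ may contribute little to this total in one round, for instance because she has just paid for someone else. However, she pays so rarely for candidates outside $T$ that her average contribution exceeds half of her total income. Comparing the two bounds proves the theorem.

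\paragraph{A note on recent work.}
Two results from 2026 also imply the theorem of~\cite{gsv}. Becker, Greger and Peters~\cite{bgp} proved that an exactly core-stable committee exists and can be found in polynomial time; see also Casey's exposition~\cite{casey}. This is stronger than Theorem~\ref{thm:main}, and it takes more work. They maximize a new objective, harmonic entropy, over systems of payments. They bound how the optimum changes when a candidate is added or removed, and they run a local search that evaluates the objective by linear programming.

The closest result is that of Lin~\cite{lin}, who showed that Phragm\'en's sequential rule is a $2$-approximation. Thus neither the factor $2$ nor the idea of using Phragm\'en's rule is new here. We know Lin's theorem only through its description in~\cite{bgp} and have not seen its proof. We therefore cannot rule out overlap with that proof or certify that ours is shorter. Our contribution is a fully discrete argument. Whole coins and synchronous rounds replace the continuous time and rational loads of Phragm\'en's rule, which makes the running time immediate. The analysis needs no potential function, integral or convexity inequality. Its key estimate is that $N$ distinct positive integers have average at least $(N+1)/2$.

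\subsection{Other Related Work}

Jiang, Munagala and Wang~\cite{jmw} proved that $32$-approximately stable committees exist for arbitrary monotone preferences, and their method gives $16$ for approvals. Song and Nguyen~\cite{sn} lowered the general factor to $6.24$.

Phragm\'en's rule dates from the 1890s; see Janson~\cite{janson} for its history, and Peters and Skowron~\cite{ps} for its description in terms of voters who earn money and buy candidates. Skowron~\cite{skowron} showed that under this rule, a cohesive group entitled to $\ell$ seats approves at least $(\ell-1)/2$ winners on average. That is an earlier guarantee with the same loss of a factor $2$.

Certifying stability by personalized prices goes back to Lindahl equilibria; see~\cite{msw} for the version for committees. Our inequality~\eqref{eq:upper} prices elected candidates by actual payments and all others by unspent money, as is done in~\cite[Section~3]{bgp}. There, a single system of payments and reserves is optimized to serve as the certificate. Here, we simply average the holdings over the rounds.

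\section{A counting bound for piles of coins}

The \emph{height} of a coin in a pile is its position from the bottom, starting at $1$. Piles may be empty.

\begin{lemma}\label{lem:piles}
Let $N\ge1$ coins be arranged in piles, some of which are marked. Suppose that the marked piles contain $p$ coins in total and that at most $a$ piles are unmarked. Let $h(t)$ be the height of coin $t$. Then
\[
 \frac1N\sum_{t=1}^N\bigl(p+a\,h(t)\bigr)\ge\frac{N+1}{2}.
\]
\end{lemma}

\begin{proof}
Number the coins from $1$ to $N$ in a new order: first those in marked piles, and then the rest by increasing height. At most $a$ of the latter share any one height, so coin $t$ receives a number at most $p+a\,h(t)$. The numbers have average $(N+1)/2$.
\end{proof}

\begin{example}
Take four piles of sizes $4,2,3,2$ and mark the second, so that $N=11$, $p=2$ and $a=3$. Listing each pile from the bottom, we get
\[
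\begin{array}{r|cccc|cc|ccc|cc}
\text{height } h & 1&2&3&4 & 1&2 & 1&2&3 & 1&2\\
\text{number}    & 3&6&9&11 & 1&2 & 4&7&10 & 5&8\\
p+ah             & 5&8&11&14 & 5&8 & 5&8&11 & 5&8
\end{array}
\]
\end{example}

\section{Computation and analysis of the committee}

\subsection{The Algorithm}

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1.} Start with $S=\emptyset$ and no coins. In each of $N=K(K+1)-1$ rounds:
\begin{enumerate}
\item Give every voter one coin.
\item While the supporters of some $c\in\cC\setminus S$ together hold at least $Kn$ coins, \emph{elect} one such $c$: add it to $S$, and let each of its supporters pay all her coins for it.
\end{enumerate}
After the last round, return any committee of size $K$ that contains $S$.
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:invariant}
At most $K$ candidates are elected. At every moment, the supporters of a candidate not yet elected hold fewer than $(K+1)n$ coins. In particular, fewer than $(K+1)n$ coins are paid for each elected candidate.
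\end{lemma}

\begin{proof}
Fewer than $(K+1)Kn$ coins are issued, and each election uses up at least $Kn$ of them. When a round begins, the supporters of an unelected candidate hold fewer than $Kn$ coins, and during the round they receive at most $n$ more.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the set of elected candidates after the last round. Fix a nonempty $T\subseteq\cC$, and let $D=\{v\in\cV:T\succ_v S\}$. A voter who prefers $T$ to a superset of $S$ belongs to $D$, so it suffices to show that $|D|<2|T|n/K$.

For each voter $v$, let $p_v$ be the total number of coins she pays for members of $T\cap S$, and let $a_v=|A_v\cap(T\setminus S)|$. Let $h_v(t)$ be the number of coins she holds just after Step~1 of round $t$. By Lemma~\ref{lem:invariant}, for every round $t$,
\begin{equation}\label{eq:upper}
 \sum_{v\in\cV}\bigl(p_v+a_vh_v(t)\bigr)
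 =\sum_{c\in T\cap S}(\text{coins paid for }c)
 +\sum_{c\in T\setminus S}\ \sum_{v:\,c\in A_v}h_v(t)
 <(K+1)n|T|.
\end{equation}

Now let $v\in D$, and let her stack her coins as they arrive, starting a new pile after each payment. Her $N$ coins form one pile for each member of $A_v\cap S$ and one leftover pile, and the coin from round $t$ has height $h_v(t)$. Mark the piles paid for members of $T$; these contain $p_v$ coins. Since $T\succ_v S$, the number of unmarked piles is
\[
 |A_v\cap(S\setminus T)|+1\le|A_v\cap(T\setminus S)|=a_v.
\]
By Lemma~\ref{lem:piles}, her term in~\eqref{eq:upper} has average at least $(N+1)/2=K(K+1)/2$ over the rounds. All other terms are nonnegative, so averaging~\eqref{eq:upper} over $t$ gives
\[
 |D|\cdot\frac{K(K+1)}{2}<(K+1)n|T|,
 \qquad\text{that is,}\qquad |D|<\frac{2|T|n}{K}.
\]

Finally, the condition in Step~2 is tested at most $N+K=O(K^2)$ times. Each test takes $O(nm)$ operations, and no count of coins exceeds $nN$.
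\end{proof}

\begin{thebibliography}{99}

\bibitem{aziz}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman and T.~Walsh,
\emph{Justified representation in approval-based committee voting},
Social Choice and Welfare 48 (2017), 461--485.

\bibitem{bgp}
P.~Becker, M.~Greger and D.~Peters,
\emph{Existence of the core in approval-based committee elections},
arXiv:2609.11912, 2026.

\bibitem{casey}
M.~M.~Casey,
\emph{Two paths to Core+},
arXiv:2612.06283, 2026.

\bibitem{gsv}
D.~Gao, Y.~Sun and J.~Vondr\'ak,
\emph{Computation of approximately stable committees in approval-based elections},
arXiv:2508.00130, 2025.

\bibitem{janson}
S.~Janson,
\emph{Phragm\'en's and Thiele's election methods},
arXiv:1611.08826, 2016.

\bibitem{jmw}
Z.~Jiang, K.~Munagala and K.~Wang,
\emph{Approximately stable committee selection},
STOC 2020; arXiv:1910.14008.

\bibitem{lin}
Lin, work on the $2$-approximate core stability of sequential Phragm\'en, 2026.
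Cited as reported in~\cite[Section~1]{bgp}.

\bibitem{msw}
K.~Munagala, Y.~Shen and K.~Wang,
\emph{Auditing for core stability in participatory budgeting},
arXiv:2209.14468, 2022.

\bibitem{ps}
D.~Peters and P.~Skowron,
\emph{Proportionality and the limits of welfarism},
EC 2020.

\bibitem{skowron}
P.~Skowron,
\emph{Proportionality degree of multiwinner rules},
EC 2021.

\bibitem{sn}
H.~Song and T.~Nguyen,
\emph{Ordinal Lindahl equilibrium for voting},
arXiv:2603.04312, 2026.

\end{thebibliography}

\end{document}
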